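\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\CY}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\rG}{\mathrm G}
\newcommand{\rGL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
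\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quantum tori and vertex algebras]{Quantum tori, integrable modules, and affine vertex algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C_q$ be an irrational quantum $2$-torus and $\ell$ a nonnegative integer. Chen, Li, Tan and Wang identified the integrable restricted $\wh{\fsl_N}(\C_q)$-modules of level $\ell$ with the equivariant quasi modules for the simple vertex algebra $L_{\wh{\fsl_\infty}}(\ell,0)$. We give a short proof that assumes only textbook results. First, one conjugation formula labels the currents of $\wh{\fsl_N}(\C_q)$ by $\fsl_\infty$. Second, a residue formula and an identity for three fields produce the quasi module structure. Third, integrability is decided by comparing two bounds on the order of vanishing of the powers of a single current, so that no complete reducibility theorem is needed. As applications we rederive the duality with Levi subgroups of $\rGL_\ell(\C)$ and the classification of irreducible $\N$-graded modules.
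\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of Chen, Li, Tan and Wang \cite{CLTW} that relates extended affine Lie algebras over quantum tori to vertex algebras. Extended affine Lie algebras \cite{H-KT} are analogues in several variables of affine Kac-Moody algebras. In type $A$ the variables need not commute \cite{BGK}. The basic example has as its core a central extension $\wh{\fsl_N}(\C_q)$ of $\fsl_N(\C_q)$, where $\C_q$ is the quantum $2$-torus and $q$ is not a root of unity.

For an untwisted affine Kac-Moody algebra, the integrable restricted modules of level $\ell$ are the modules for a simple affine vertex algebra (see \cite{FZ,Li1,DLM}). The currents of $\wh{\fsl_N}(\C_q)$ do not fit this picture, because their commutators are supported on the lines $x_1=q^rx_2$ and not just on the diagonal. Li's equivariant quasi modules \cite{Li2,Li3} allow such singularities. The main theorem of \cite{CLTW} (Theorem 3.15 there) states that \emph{for $\ell\in\N$, the category of integrable restricted $\wh{\fsl_N}(\C_q)$-modules of level $\ell$ is canonically isomorphic to the category of $(\Z,\chi_q)$-equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules}. No grading or finiteness condition is imposed. Related correspondences were obtained later in \cite{CTY,GLTW}.

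The proof in \cite{CLTW} first identifies $\wh{\fsl_N}(\C_q)$ with a covariant algebra of $\wh{\fsl_\infty}$ in the sense of \cite{G-KK,Li3}. It then invokes the general theory of \cite{Li2,Li3} and a nilpotency result from \cite{LTW}. Finally, it uses the criterion of \cite{LP,DLM} for the integrability of a restricted $\wh{\fsl_2}$-module, which rests on the complete reducibility of integrable restricted modules.

Our proof assumes none of these results. Its new ingredient is an elementary estimate. Let $e(x)$ be a root current, let $w$ be a vector, and let $d_k$ be the order of vanishing of $e(x)^kw$ at $x=0$. If the modes of $e(x)$ are nilpotent on $w$, the binomial theorem shows that $d_k$ grows faster than any linear function of $k$. If $e(x)^{\ell+1}w\ne0$, one commutator shows that $d_k$ grows at most linearly. Hence $e(x)^{\ell+1}w=0$. The argument treats one vector and one root at a time and uses no structure theory of the module. We have not met it in the literature.

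The division into a universal step and a simple quotient step is kept from \cite{CLTW}. The results needed for the universal step are special cases of theorems of Li \cite{Li2,Li3}, and we use his product of fields. Our contribution there is only a short direct derivation, modelled on Dong's lemma and the local systems of \cite{Li1}. (For finite cyclic groups, \cite{VY} gives another construction by coinvariants.) Apart from basic vertex algebra theory \cite{K2,LL}, the only result quoted for the main theorem is the presentation of the integrable vacuum module of $\wh{\fsl_n}$, which \cite{CLTW} also uses.

The sections are arranged as follows. In Section 2, we write down the currents of $\wh{\fsl_N}(\C_q)$. In Section 3, we treat the universal vertex algebra $V_{\wh{\fsl_\infty}}(\ell,0)$. In Section 4, we prove the estimate above and obtain the main theorem, Theorem \ref{main}. Section 5 is not needed for that theorem. It gives short derivations of the classification, duality and realization theorems \cite[Theorems 4.10, 6.5, 6.7]{CLTW}. We do not revisit the branching laws, which \cite{CLTW} deduces from the duality.

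Throughout, the ground field is $\C$, and $\N$ is the set of nonnegative integers. We fix an integer $N\ge2$ and a number $q\in\C^\times$ that is not a root of unity. Every $\alpha\in\Z$ is written as $\alpha=\dot\alpha N+\ddot\alpha$ with $1\le\ddot\alpha\le N$.

\section{The Lie algebra $\wh{\fsl_N}(\C_q)$ and its currents}

In this section, we recall the Lie algebra $\wh{\fsl_N}(\C_q)$ and describe its restricted modules by fields labelled by $\fsl_\infty$.

\subsection{Restricted and integrable modules}
The algebra $\C_q$ is generated by $t_0^{\pm1},t_1^{\pm1}$ with $t_1t_0=qt_0t_1$. Let $\epsilon:\C_q\to\C$ be the constant term. The space $\fgl_N(\C_q)\oplus\C\bk_0\oplus\C\bk_1$ is a Lie algebra in which $\bk_0,\bk_1$ are central and
\begin{equation}\label{bracket}
[X,Y]=XY-YX+\epsilon(\tr XY)(m\bk_0+n\bk_1)
\end{equation}
for $X\in\fgl_N(\C)t_0^mt_1^n$ and $Y\in\fgl_N(\C_q)$. Its derived algebra is (see \cite{BGK})
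\[
\CK=\wh{\fsl_N}(\C_q)=\{X\in\fgl_N(\C_q)\mid\epsilon(\tr X)=0\}\oplus\C\bk_0\oplus\C\bk_1 .
\]

\begin{dfn}
A $\CK$-module $W$ has \emph{level} $\ell$ if $\bk_0$ acts as $\ell$. It is \emph{restricted} if, for all $w\in W$ and all $i,j,n$, we have $(E_{i,j}t_0^mt_1^n)w=0$ for large $m$. It is \emph{integrable} if every $E_{i,j}t_0^mt_1^n$ with $i\ne j$ is locally nilpotent on $W$.
\end{dfn}

\subsection{Currents labelled by $\fsl_\infty$}
Let $\fgl_\infty$ be the span of the matrix units $E_{\alpha,\beta}$ with $\alpha,\beta\in\Z$, and let $\fg=\fsl_\infty$ be its traceless part. Set $\langle u,v\rangle=\tr uv$ and $\tau E_{\alpha,\beta}=E_{\alpha+N,\beta+N}$. For $n\in\Z$, define $\bar u(n)$, linearly in $u\in\fgl_\infty$, by
\begin{equation}\label{dict}
\ov{E_{\alpha,\beta}}(n)=E_{\ddot\alpha,\ddot\beta}\,t_1^{-\dot\alpha}\,t_0^{n}\,t_1^{\dot\beta}-\delta_{\alpha,\beta}\,\delta_{n,0}\,\dot\alpha\,\bk_1 .
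\end{equation}

\begin{lem}\label{currents}
For $u,v\in\fg$ and $m,n\in\Z$,
\begin{align}
\ov{\tau u}(n)&=q^{-n}\bar u(n),\label{shift}\\
[\bar u(m),\bar v(n)]&=\sum_{r\in\Z}q^{rm}\Big(\ov{[\tau^ru,v]}(m+n)+m\delta_{m+n,0}\langle\tau^ru,v\rangle\bk_0\Big).\label{comm}
\end{align}
Furthermore, $\bk_0$ and the elements $\bar u(n)$ with $u\in\fg$ span $\CK$, and all linear relations among them follow from linearity in $u$ and \eqref{shift}.
\end{lem}

\begin{proof}
Since $t_1^{-1}t_0^nt_1=q^{-n}t_0^n$, we have $\ov{\tau u}(n)=q^{-n}\bar u(n)-\delta_{n,0}\tr(u)\bk_1$ for $u\in\fgl_\infty$. This gives \eqref{shift}.

We check \eqref{comm} for $u=E_{\alpha,\beta}$ and $v=E_{\gamma,\kappa}$, first for the components in $\fgl_N(\C_q)$. The matrix product $\bar u(m)\bar v(n)$ is zero unless $\gamma=\beta+rN$ for some $r$. In that case replace $\bar u(m)$ by $q^{rm}\ov{\tau^ru}(m)$. The inner powers of $t_1$ cancel, and the product is $q^{rm}\ov{(\tau^ru)v}(m+n)$. The opposite product is computed in the same way. Central terms occur on either side only if $m+n=0$ and $\tau^ru=E_{\kappa,\gamma}$ for some $r$. Both are then equal to $q^{rm}(m\bk_0+(\dot\gamma-\dot\kappa)\bk_1)$.

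Finally, $\fg$ is a free $\C[\tau^{\pm1}]$-module on the elements $E_{i,\beta}$ and $E_{i,i}-E_{i+1,i+1}$, where $1\le i\le N$ and $\beta\ne i$. The corresponding elements $\bar u(n)$ are
\[
E_{i,\ddot\beta}\,t_0^nt_1^{\dot\beta},\qquad (E_{i,i}-E_{i+1,i+1})t_0^n\ \ (i<N),\qquad (E_{N,N}-q^{-n}E_{1,1})t_0^n+\delta_{n,0}\bk_1 .
\]
As $q^n\ne1$ for $n\ne0$, these and $\bk_0$ form a basis of $\CK$.
\end{proof}

For a vector space $W$, put $\CE=\Hom(W,W((x)))$. Its elements $A(x)=\sum_nA(n)x^{-n-1}$ are called \emph{fields}. By Lemma \ref{currents}, a restricted $\CK$-module structure of level $\ell$ on $W$ is the same as a linear map $\fg\to\CE$, $u\mapsto\bar u(x)$, such that
\begin{align}
\ov{\tau u}(x)&=q\,\bar u(qx),\label{A}\\
[\bar u(m),\bar v(x)]&=\sum_{r\in\Z}q^{rm}\Big(x^m\,\ov{[\tau^ru,v]}(x)+mx^{m-1}\ell\langle\tau^ru,v\rangle\Big).\label{B}
\end{align}

\begin{rem}
The formulas printed in \cite[Theorem 2.8, Proposition 3.8]{CLTW} match the opposite multiplication on $\C_q$. The substitution $t_0^mt_1^n\mapsto t_1^{-n}t_0^m$, $\bk_1\mapsto-\bk_1$ identifies the two conventions and turns those formulas into \eqref{dict}. It does not affect the level, restrictedness or integrability.
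\end{rem}

\section{Equivariant quasi modules for $V_{\wh{\fsl_\infty}}(\ell,0)$}

In this section, we prove two facts about Li's product of fields (cf. \cite{Li2,Li3}). We then use them to identify restricted $\CK$-modules with equivariant quasi modules for the universal affine vertex algebra.

\subsection{Quasi local fields}
Fix a vector space $W$. Then $\CE$ is a vector space over $\F=\C((x))$. Put
\[
\CE_k=\Hom\big(W,W[[x_1,\dots,x_k]][x_1^{-1},\dots,x_k^{-1}]\big).
\]
Let $\CP$ be the set of nonzero scalar multiples of finite products of the forms $x_1-q^rx_2$, $r\in\Z$. Fields $A,B$ are \emph{quasi local} if $p(x_1,x_2)[A(x_1),B(x_2)]=0$ for some $p\in\CP$. In that case $F=p\,A(x_1)B(x_2)$ lies in $\CE_2$, since either field can be moved to the right. The fraction $F/p$ does not depend on $p$, and we define
\[
\CY(A,z)B=\sum_{k\in\Z}A_kB\,z^{-k-1}=\frac{F(x+z,x)}{p(x+z,x)}\in\CE((z)).
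\]
Here the numerator is a Taylor series in $z$, and the denominator is inverted in $\F((z))$. The fields quasi local with $A$ form an $\F$-subspace, on which $\CY(A,z)$ is $\F$-linear. With $(SA)(x)=A(qx)$, we have
\begin{gather}
\CY(1_W,z)B=B,\qquad \CY(A,z)1_W=A(x+z),\qquad [\partial_x,\CY(A,z)]=\partial_z\CY(A,z),\label{axioms}\\
S\big(\CY(A,z)B\big)=\CY(SA,z/q)SB.\label{scale}
\end{gather}
The last formula in \eqref{axioms} is the chain rule, because the pair $(A,\partial_xB)$ is quasi local (use $p^2$) with fraction $\partial_{x_2}(F/p)$. The others are immediate.

\begin{lem}\label{residue}
If $A,B$ are quasi local, then for all $m\in\Z$,
\[
[A(m),B(x)]=\sum_{r\in\Z}\sum_{k\ge0}q^{r(m+1)}\binom mk x^{m-k}\,(S^rA)_kB,
\]
and only finitely many of the fields $(S^rA)_kB$ in this sum are nonzero.
\end{lem}

\begin{proof}
Let $\iota$ and $\iota'$ denote expansion of denominators in $\C((x_1))((x))$ and in $\C((x))((x_1))$. Then $A(x_1)B(x)=\iota(F/p)$ and $B(x)A(x_1)=\iota'(F/p)$. For every fraction $\Phi(x_1,x)$ with numerator in $\CE_2$ and denominator in $\CP$, we have
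\[
\Res_{x_1}(\iota\Phi-\iota'\Phi)=\sum_{r\in\Z}\Res_z\,q^r\,\Phi(q^r(x+z),x).
\]
Indeed, partial fractions reduce this to $\Phi=F_1/(x_1-q^rx)^{k+1}$, where both sides equal $\frac1{k!}(\partial_{x_1}^kF_1)(q^rx,x)$. Now take $\Phi=x_1^mF/p$. Only the $r$ with $p(q^r,1)=0$ give a pole at $z=0$, which proves the finiteness.
\end{proof}

\begin{prp}\label{closure}
Let $U_0$ be a set of fields, any two of which (equal or not) are quasi local. Then $U_0$ lies in a subspace $U$ with the same property such that $(U,\CY,1_W)$ is a vertex algebra.
\end{prp}

\begin{proof}
Suppose that the pairs $(A,B)$, $(A,C)$, $(B,C)$ are quasi local, with polynomials $p_{12},p_{13},p_{23}$. Put $P=\prod_{i<j}p_{ij}(x_i,x_j)$. The series $H=P\,A(x_1)B(x_2)C(x_3)$ does not depend on the order of the three fields, so it lies in $\CE_3$. We claim that every $B_kC$ is quasi local with $A$ and that
\begin{equation}\label{three}
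P(x+z_1,x+z_2,x)\,\CY(A,z_1)\CY(B,z_2)C=H(x+z_1,x+z_2,x).
\end{equation}
To see this, write
\begin{align*}
D&=p_{23}(x+z_2,x)\,\CY(B,z_2)C=\sum_{k\ge0}D_k(x)z_2^k,\\
Q&=p_{12}(x_1,x+z_2)\,p_{13}(x_1,x)=\sum_{k\ge0}Q_k(x_1,x)z_2^k .
\end{align*}
Then $Q_0\in\CP$ and
\begin{equation}\label{half}
Q\,A(x_1)D=H(x_1,x+z_2,x)=Q\,D\,A(x_1).
\end{equation}
Comparing coefficients of $z_2^k$ gives $Q_0^{k+1}[A(x_1),D_k(x)]=0$ by induction on $k$. Each $B_kC$ is a finite $\F$-linear combination of the $D_j$, so it is quasi local with $A$. Next take the coefficient of $z_2^k$ in the first equality of \eqref{half} and multiply it by $Q_0^{k+1}$. Every term now lies in $\CE_2$, so we may put $x_1=x+z_1$ and then cancel $Q_0(x+z_1,x)^{k+1}$. This proves \eqref{three}.

By Zorn's lemma, choose a maximal set $U\supset U_0$ of mutually quasi local fields. It is a subspace containing $1_W$. For $B,C\in U$, the claim shows that $B_kC$ is quasi local with every element of $U$. Applied with $A=B_kC$, it then shows that $B_kC$ is quasi local with itself. Thus $B_kC\in U$, and in particular $\partial_xB=B_{-2}1_W\in U$.

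The vacuum and translation axioms are \eqref{axioms}, so only locality remains (see \cite{K2}). We have $P(x+z_1,x+z_2,x)=(z_1-z_2)^nz_1^az_2^b\,\omega$, where $\omega$ is a unit of $\F[[z_1,z_2]]$ and $n$ depends only on $p_{12}$. By \eqref{three} and the same identity with $A,B$ interchanged, the two series
\[
(z_1-z_2)^n\CY(A,z_1)\CY(B,z_2)C\quad\text{and}\quad(z_1-z_2)^n\CY(B,z_2)\CY(A,z_1)C
\]
are both equal to $z_1^{-a}z_2^{-b}\omega^{-1}H(x+z_1,x+z_2,x)$.
\end{proof}

\subsection{Equivariant quasi modules}
Let $\wh\fg=\fg\ot\C[t,t^{-1}]\oplus\C\bk$ be the affine Lie algebra of $(\fg,\langle\cdot,\cdot\rangle)$, and write $u(n)=u\ot t^n$. For $\ell\in\C$, let $V=V_{\wh\fg}(\ell,0)$ be the vacuum module of level $\ell$. It is an $\N$-graded vertex algebra generated by $\fg=\fg(-1)\one$, and it is universal for the relations
\begin{equation}\label{ope}
u_0v=[u,v],\qquad u_1v=\ell\langle u,v\rangle\one,\qquad u_kv=0\quad(k\ge2)
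\end{equation}
with $u,v\in\fg$ (see \cite{LL}). Extend $\tau$ to an automorphism of $V$ and put $R=q^{-L(0)}\tau$, where $L(0)$ is the degree operator. Then
\begin{equation}\label{R}
R\big(Y(u,z)v\big)=Y(Ru,z/q)Rv\qquad\text{for }u,v\in V.
\end{equation}
The following is the notion of $(\Z,\chi_q)$-equivariant quasi module used in \cite{CLTW}, where $\chi_q(r)=q^r$. It applies equally to the quotient of $V$ by an $R$-stable ideal.

\begin{dfn}
An \emph{equivariant quasi $V$-module} is a vector space $W$ with a linear map $Y_W:V\to\CE$ such that $Y_W(\one,x)=1_W$ and $Y_W(Rv,x)=Y_W(v,qx)$, and such that for all $u,v\in V$ there is $p=p(x_1,x_2)\in\CP$ with
\begin{multline*}
z^{-1}\delta\Big(\frac{x_1-x_2}{z}\Big)p\,Y_W(u,x_1)Y_W(v,x_2)-z^{-1}\delta\Big(\frac{x_2-x_1}{-z}\Big)p\,Y_W(v,x_2)Y_W(u,x_1)\\
=x_2^{-1}\delta\Big(\frac{x_1-z}{x_2}\Big)p\,Y_W(Y(u,z)v,x_2).
\end{multline*}
\end{dfn}

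The last condition says exactly that $Y_W(u,x)$ and $Y_W(v,x)$ are quasi local and
\begin{equation}\label{hom}
Y_W(Y(u,z)v,x)=\CY\big(Y_W(u,x),z\big)Y_W(v,x).
\end{equation}
Indeed, applying $\Res_zz^n$ with $n$ large gives quasi locality, so we may enlarge $p$ until it kills the commutator. The left side is then $x_2^{-1}\delta\big(\frac{x_1-z}{x_2}\big)F$ with $F=p\,Y_W(u,x_1)Y_W(v,x_2)$. The delta function allows the substitution $x_1=x_2+z$ on both sides, and the identity becomes \eqref{hom}.

The main result of this section is the following.

\begin{prp}\label{universal}
Let $\ell\in\C$. The rule $Y_W(u,x)=\bar u(x)$ for $u\in\fg$ defines an isomorphism between the category of restricted $\CK$-modules of level $\ell$ and the category of equivariant quasi $V$-modules.
\end{prp}

\begin{proof}
Let $u\mapsto\bar u=\bar u(x)$ be a linear map $\fg\to\CE$ satisfying \eqref{A}. For a field $B$ quasi local with $\bar u$, Lemma \ref{residue} reads
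\begin{equation}\label{commutator}
[\bar u(m),B(x)]=\sum_{r\in\Z}\sum_{k\ge0}q^{rm}\binom mk x^{m-k}\,(\ov{\tau^ru})_kB .
\end{equation}
The functions $m\mapsto q^{rm}\binom mk$ are linearly independent. Also, \eqref{B} implies that $\bar u,\bar v$ are quasi local, with $p=\prod(x_1-q^rx_2)^2$ taken over the finitely many $r$ that contribute. Hence \eqref{B} holds if and only if the fields $\bar u$ are mutually quasi local and their $\CY$-products satisfy \eqref{ope}. By \eqref{hom}, every equivariant quasi $V$-module is therefore a restricted $\CK$-module of level $\ell$.

Conversely, let $W$ be such a $\CK$-module. By Proposition \ref{closure} and the universal property of $V$, the map $u\mapsto\bar u$ extends to a vertex algebra homomorphism $Y_W:V\to U\subset\CE$. This is \eqref{hom}. The vectors $v$ with $Y_W(Rv,x)=Y_W(v,qx)$ form a vertex subalgebra by \eqref{scale} and \eqref{R}. It contains $\fg$ by \eqref{A}, so it is $V$.

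Finally, let $\phi:W\to W'$ be a linear map between quasi modules. By \eqref{hom}, the vectors $v$ with $\phi Y_W(v,x)=Y_{W'}(v,x)\phi$ form a vertex subalgebra. So the two categories have the same morphisms. Taking $\phi$ to be the identity shows that $Y_W$ is determined by its restriction to $\fg$.
\end{proof}

\section{Equivariant quasi modules for $L_{\wh{\fsl_\infty}}(\ell,0)$}

In this section, we show that integrability and descent to the simple quotient are both equivalent to one relation on one current. Let $\ell\in\N$. Let $J$ be the maximal proper graded $\wh\fg$-submodule of $V$, so that $L_{\wh{\fsl_\infty}}(\ell,0)=V/J$. Fix $1\le i\ne j\le N$ and $m\in\Z$, and put
\[
e=E_{i,mN+j},\qquad f=E_{mN+j,i}.
\]

We quote the following fact (see \cite[Corollary 10.4]{K1} or \cite[Section 6.6]{LL}): for finite $n\ge2$, the maximal proper graded submodule of $V_{\wh{\fsl_n}}(\ell,0)$ is generated by $E_{1,n}(-1)^{\ell+1}\one$.

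\begin{lem}\label{ideal}
The $\wh\fg$-module $J$ is generated by the single vector $e(-1)^{\ell+1}\one$.
\end{lem}

\begin{proof}
Let $I$ run over the finite subsets of $\Z$ containing $i$ and $mN+j$. Then $V$ is the directed union of the vacuum modules $V_I$ of the algebras $\wh{\fsl_I}$. Order each $I$ so that $e$ is the highest root vector. Then $e(-1)^{\ell+1}\one$ generates the maximal proper graded submodule $J_I$ of $V_I$, so in $V$ it generates $\bigcup_IJ_I$. This union is graded and does not contain $\one$, hence lies in $J$. Conversely, $J\cap V_I\subset J_I$ for every $I$.
\end{proof}

Let $W$ be a restricted $\CK$-module of level $\ell$, viewed as a quasi $V$-module. The operators $\bar e(n)=E_{i,j}t_0^nt_1^m$, $n\in\Z$, commute with each other. So the powers $\bar e(x)^k$ are fields, and \eqref{hom} with $p=1$ gives by induction
\begin{equation}\label{power}
Y_W(e(-1)^k\one,x)=\bar e(x)^k\qquad\text{for }k\in\N.
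\end{equation}

\begin{prp}\label{key}
Let $w\in W$. Then $\bar e(x)^{\ell+1}w=0$ if and only if, for every $n\in\Z$, some power of $\bar e(n)$ kills $w$.
\end{prp}

\begin{proof}
Let $\CA$ be the commutative algebra generated by the $\bar e(n)$, modulo the annihilator of $w$. We view $\bar e(x)$ as an element of $\CA((x))$. We must show that $\bar e(x)^{\ell+1}=0$ if and only if all coefficients of $\bar e(x)$ are nilpotent.

If $\bar e(x)^{\ell+1}=0$, then $\bar e(x)$ vanishes in the domain $(\CA/\mathfrak p)((x))$ for every prime ideal $\mathfrak p$. So its coefficients are nilpotent.

Conversely, assume that the coefficients are nilpotent. Let $d_k\in\Z\cup\{\infty\}$ be the lowest exponent of $x$ in $\bar e(x)^kw$, with $d_k=\infty$ if this series is zero. For $k\ge1$, the commutation relations of $\wh\fg$ give
\[
f(1)e(-1)^k\one=k(\ell+1-k)e(-1)^{k-1}\one,\qquad f(n)e(-1)^k\one=0\quad(n\ge2).
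\]
For $r\ne0$ and $n\ge0$, the operator $(\tau^rf)(n)$ commutes with $e(-1)$ and so kills $e(-1)^k\one$. Thus \eqref{commutator} and \eqref{power} give
\[
[\bar f(s),\bar e(x)^k]=x^s\,Y_W(f(0)e(-1)^k\one,x)+sx^{s-1}k(\ell+1-k)\,\bar e(x)^{k-1}
\]
for all $s\in\Z$. Choose $s$ with $\bar f(s)w=\bar f(s+1)w=0$. Eliminating the first term on the right, we get
\[
\big(\bar f(s+1)-x\bar f(s)\big)\,\bar e(x)^kw=k(\ell+1-k)\,x^s\,\bar e(x)^{k-1}w .
\]
Hence $d_k\le d_{k-1}+s$ for $k>\ell+1$, and so
\begin{equation}\label{upper}
d_k\le d_{\ell+1}+s(k-\ell-1)\qquad\text{for }k\ge\ell+1.
\end{equation}

On the other hand, write $x^{-s-1}\bar e(x)=a+b$ with $a\in\CA[x^{-1}]$ and $b\in x\CA[[x]]$. The polynomial $a$ has nilpotent coefficients, so it is nilpotent. By the binomial theorem, the exponents of $x$ in $(a+b)^k$ have a lower bound $-c$ independent of $k$. That is,
\begin{equation}\label{lower}
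d_k\ge(s+1)k-c\qquad\text{for all }k.
\end{equation}
Letting $k\to\infty$ in \eqref{upper} and \eqref{lower} gives $d_{\ell+1}=\infty$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.15]{CLTW}}]\label{main}
Let $\ell\in\N$. The rule $Y_W(u,x)=\bar u(x)$ for $u\in\fsl_\infty$ defines an isomorphism between the category of integrable restricted $\wh{\fsl_N}(\C_q)$-modules of level $\ell$ and the category of $(\Z,\chi_q)$-equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules.
\end{thm}

\begin{proof}
By Proposition \ref{universal}, it suffices to show that a restricted module $W$ of level $\ell$ is integrable if and only if $Y_W$ vanishes on $J$. The kernel of $Y_W$ is a $\wh\fg$-submodule by \eqref{hom}. So Lemma \ref{ideal}, \eqref{power} and Proposition \ref{key} give
\begin{align*}
Y_W(J,x)=0&\iff\bar e(x)^{\ell+1}=0\\
&\iff E_{i,j}t_0^nt_1^m\text{ is locally nilpotent for all }n\in\Z.
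\end{align*}
This holds for every choice of $i\ne j$ and $m$, which proves the theorem.
\end{proof}

\begin{rem}\label{oneroot}
The condition $Y_W(J,x)=0$ does not involve $i,j,m$. Thus a restricted module of level $\ell$ is integrable as soon as the operators $E_{1,2}t_0^n$ are locally nilpotent, or equivalently as soon as $\ov{E_{1,2}}(x)^{\ell+1}=0$.
\end{rem}

\section{Duality and classification of irreducible modules}

In this section, we apply Theorem \ref{main} to graded modules. We assume $\ell\ge1$, grade $\CK$ by $\deg E_{i,j}t_0^mt_1^n=-m$, and disregard shifts of gradings. The polynomials in $\CP$ are homogeneous, so Theorem \ref{main} matches graded $\CK$-modules with graded quasi modules.

For $n\in\Z$, put
\begin{gather*}
e_{i,n}=E_{i,i+1}t_1^n,\qquad f_{i,n}=E_{i+1,i}t_1^n\qquad(1\le i<N),\\
e_{N,n}=E_{N,1}t_1^nt_0,\qquad f_{N,n}=E_{1,N}t_0^{-1}t_1^n,
\end{gather*}
and $h_{i,n}=[e_{i,0},f_{i,n}]$ for $1\le i\le N$. For each $i$ these elements span, modulo $\bk_1$, a copy of $\fsl_2\ot\C[s^{\pm1}]$. Also $\sum_ih_{i,0}=\bk_0$. We have $\CK=\CK^-\oplus\CH\oplus\CK^+$, where $\CH$ has the $h_{i,n}$ and $\bk_1$ as a basis, and $\CK^\pm$ is spanned by the $E_{i,j}t_0^mt_1^n$ with $\pm(mN+j-i)>0$. For $\eta\in\CH^*$ with $\eta(\bk_1)=0$, let $L(\eta)$ be the unique graded irreducible quotient of the Verma module of highest weight $\eta$.

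\subsection{Fermionic Fock modules}
Let $\psi^r_\alpha,\psi^{r*}_\alpha$ ($\alpha\in\Z$, $1\le r\le\ell$) be Clifford generators whose only nonzero anticommutators are $\{\psi^r_\alpha,\psi^{r*}_\alpha\}=1$. The Fock space $\CF$ is generated by a vacuum killed by the $\psi^r_\alpha$ with $\alpha\le0$ and the $\psi^{r*}_\alpha$ with $\alpha>0$. Its standard basis is labelled by the sets of occupied sites $(\alpha,r)$ that differ from $\{\alpha\le0\}$ in finitely many places. It is $\N$-graded by $\deg\psi^r_\alpha=-\deg\psi^{r*}_\alpha=\dot\alpha$.

Let $a\in(\C^\times)^\ell$ be such that $a_r/a_{r'}\in q^\Z$ implies $a_r=a_{r'}$. Gao's representation \cite{G}, twisted by $t_1\mapsto a_rt_1$ and tensored over $r$, makes $\CF$ a restricted $\CK$-module $\CF^a$ with $\bk_0=\ell$, $\bk_1=0$ and
\begin{equation}\label{fock}
E_{i,j}t_0^mt_1^n=\sum_{r=1}^\ell\sum_{\ddot\alpha=j}(a_rq^{-\dot\alpha})^n:\!\psi^r_{\alpha+i-j-mN}\,\psi^{r*}_\alpha\!:+\ \delta_{i,j}\delta_{m,0}\,\gamma_n .
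\end{equation}
Here normal ordering subtracts the vacuum expectation value, $\gamma_0=0$, and $\gamma_n=\sum_r(a_rq)^n/(1-q^n)$ for $n\ne0$.

The group $\rGL_\ell=\rGL_\ell(\C)$ acts on $\CF$ through the upper indices, fixing the vacuum. The centralizer $\rG$ of $\mathrm{diag}(a_1,\dots,a_\ell)$ is a Levi subgroup that commutes with \eqref{fock}. Its irreducible regular modules $L_\rG(\mu)$ are labelled by the dominant weights, that is, the $\mu\in\Z^\ell$ with $\mu_r\ge\mu_{r'}$ whenever $r<r'$ and $a_r=a_{r'}$. Define $\eta_{\mu,a}\in\CH^*$ by
\[
\eta_{\mu,a}(\bk_1)=0,\qquad\eta_{\mu,a}(h_{i,n})=\sum_{r:\ \ddot\mu_r=i}(a_rq^{-\dot\mu_r})^n .
\]

We use the finite-dimensional skew duality \cite[Theorem 4.1.1]{H}. It says that $\Lambda(\C^n\ot\C^k)$ is a multiplicity free $\rGL_n\times\rGL_k$-module, with one irreducible summand for each partition $n\ge\nu_1\ge\dots\ge\nu_k\ge0$. The highest weight vector of this summand is the wedge of the basis vectors $\varepsilon_\alpha\ot\varepsilon_r$ with $\alpha\le\nu_r$. The Vandermonde step in the next proof is taken from \cite{CLTW}, where it is combined with Frenkel's duality \cite{F}.

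\begin{thm}\label{duality}
As a $(\CK,\rG)$-module,
\[
\CF^a\cong\bigoplus_{\mu\ \mathrm{dominant}}L(\eta_{\mu,a})\ot L_\rG(\mu).
\]
The modules $L(\eta_{\mu,a})$ are irreducible and pairwise nonisomorphic, both as $\CK$-modules and as equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules.
\end{thm}

\begin{proof}
The field $\ov{E_{1,2}}(x)$ is a sum of $\ell$ commuting fields. Each is a product of two anticommuting fermionic fields, and so has square zero. By Remark \ref{oneroot}, $\CF^a$ is integrable, and by Theorem \ref{main} we need only consider $\CK$-modules.

We have $\CF=\bigoplus_\mu M_\mu\ot L_\rG(\mu)$, where $M_\mu$ is the graded $\CK$-submodule of $\rG$-highest weight vectors of weight $\mu$. For $c\in\{a_1,\dots,a_\ell\}$, put
\[
X^c_\alpha=\sum_{a_r=c}\psi^r_\alpha\psi^{r*}_{\alpha+1},\qquad Z^c_\alpha=\sum_{a_r=c}\psi^r_{\alpha+1}\psi^{r*}_\alpha .
\]
Then \eqref{fock} gives
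\[
e_{i,n}=\sum_c\sum_{\ddot\alpha=i}(cq^{-\dot\alpha})^nX^c_\alpha,\qquad f_{i,n}=\sum_c\sum_{\ddot\alpha=i}(cq^{-\dot\alpha})^nZ^c_\alpha .
\]
On any vector $w$ these sums are finite, and the numbers $cq^{-\dot\alpha}$ in them are distinct. By Vandermonde's determinant, $X^c_\alpha w$ is a linear combination of the $e_{i,n}w$, and $Z^c_\alpha w$ is one of the $f_{i,n}w$.

Let $\CF_d$ be the span of the basis vectors that agree with the vacuum outside $-d<\alpha\le d$. Up to the character $\det^{-d}$ of $\rG$, it is $\bigotimes_c\Lambda(\C^{2d}\ot\C^{\ell_c})$, where $\ell_c$ is the multiplicity of $c$ in $a$. The operators $X^c_\alpha,Z^c_\alpha$ with $|\alpha|<d$ generate one copy of $\fsl_{2d}$ for each $c$. By skew duality, for large $d$ the space $M_\mu\cap\CF_d$ is irreducible under these operators. Its highest weight vector is the basis vector $v_\mu$ with occupied sites $\{(\alpha,r)\mid\alpha\le\mu_r\}$. Since $\CF=\bigcup_d\CF_d$, the $\CK$-module $M_\mu$ is irreducible, and every vector in it killed by $\CK^+$ is a multiple of $v_\mu$.

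The algebra $\CK^+$ moves particles to lower sites, so it kills $v_\mu$. The operator $f_{i,n}$ can only raise a particle at a site $(\mu_r,r)$ with $\ddot\mu_r=i$, and $e_{i,0}$ can only move it back. Hence $h_{i,n}v_\mu=e_{i,0}f_{i,n}v_\mu=\eta_{\mu,a}(h_{i,n})v_\mu$, and $M_\mu\cong L(\eta_{\mu,a})$. Finally, the module $M_\mu$ determines $\eta_{\mu,a}$, hence the multiset of pairs $(\ddot\mu_r,a_rq^{-\dot\mu_r})$. By the assumption on $a$, this determines the dominant weight $\mu$.
\end{proof}

\subsection{Irreducible $\N$-graded modules}
The next lemma is known (see \cite{CP}). Its proof is Garland's identity \cite{Ga} written as a differential equation. For the standard basis $e,h,f$ of $\fsl_2$ and $g\in\C[s^{\pm1}]$, write $e_g=e\ot g$, and similarly $h_g$ and $f_g$.

\begin{lem}\label{garland}
Let $v\ne0$ be a vector in an $\fsl_2\ot\C[s^{\pm1}]$-module with $e_gv=0$ and $h_gv=\chi(g)v$ for all $g$, and with $f_1^{m+1}v=0$ for some $m\in\N$. Then there are $c_1,\dots,c_d\in\C^\times$, $d\ge0$, such that $\chi(g)=g(c_1)+\dots+g(c_d)$ for all $g$.
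\end{lem}

\begin{proof}
Let $y$ be a formal variable and $b=(1+sy)^{-1}$. Define $P\in\C[[y]]$ by $P(0)=1$ and $P'=\chi(sb)P$, and put $w_k=Pf_b^kv/k!$. Since $b'=-sb^2$ and
\[
e_sf_b^{k+1}v=(k+1)\big(\chi(sb)f_b^k-kf_{sb^2}f_b^{k-1}\big)v,
\]
we have $w_k'=e_sw_{k+1}$. As $w_k(0)=0$ for $k>m$, each $w_k$ is a polynomial in $y$ of degree at most $m-k$.

For $k=0$ this gives $P=\prod_{j=1}^d(1+c_jy)$ with $d\le m$ and $c_j\ne0$. Hence $\chi(s^n)=\sum_jc_j^n$ for $n\ge1$. For $k=1$, the coefficient of $y^m$ gives $f_Qv=0$, where $Q=(-s)^{m-d}\prod_j(c_j-s)$. Applying the operators $e_g$ shows that $\chi$ vanishes on the ideal $(Q)$. So the asserted formula holds on $s\C[s]+(Q)=\C[s^{\pm1}]$.
\end{proof}

\begin{thm}\label{classification}
The irreducible $\N$-graded equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules are, up to isomorphism, exactly the modules $L(\eta_{\mu,a})$ of Theorem \ref{duality}, as $a$ and $\mu$ vary.
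\end{thm}

\begin{proof}
By Theorem \ref{duality}, each $L(\eta_{\mu,a})$ is such a module. Conversely, let $W$ be one, and let $W_0$ be its lowest nonzero graded piece. We find a highest weight vector as in \cite{CLTW} (cf. \cite{ER}). Positive modes kill $W_0$, so the relations $\bar e(x)^{\ell+1}=0$ give $(E_{i,j}t_1^n)^{\ell+1}=0$ on $W_0$ for $i\ne j$. By $\fsl_2$-theory,
\[
[E_{i,j}t_1^n,E_{j,i}t_1^{-n}]=E_{i,i}-E_{j,j}+n\bk_1
\]
is diagonalizable on $W_0$ with integer eigenvalues in $[-\ell,\ell]$, for every $n$. Thus $\bk_1=0$ on $W_0$, and $W_0$ is a sum of finitely many $\fsl_N$-weight spaces.

A weight space $\Omega\subset W_0$ of maximal weight is killed by $\CK^+$. If $\Omega'\subset\Omega$ is a nonzero $\CH$-submodule, then $W=\U(\CK^-)\Omega'$, which forces $\Omega'=\Omega$. So $\Omega$ is an irreducible module for the commutative algebra $\U(\CH/\C\bk_1)$ of countable dimension, and $\dim\Omega=1$. Hence $W\cong L(\eta)$ for some $\eta$.

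Apply Lemma \ref{garland} for each $i$. Since $\sum_i\eta(h_{i,0})=\ell$, we obtain $\ell$ pairs $(i_r,c_r)$ with $\eta(h_{i,n})=\sum_{r:\,i_r=i}c_r^n$. Choose one representative in each coset of $q^\Z$ in $\C^\times$, and write $c_r=a_rq^{-n_r}$ with $a_r$ the chosen representative. Put $\mu_r=n_rN+i_r$. After the indices $r$ are renumbered, $\mu$ is dominant and $\eta=\eta_{\mu,a}$.
\end{proof}

\end{document}
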